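\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\emp}{\langle\rangle}
\newcommand{\cat}{{}^\smallfrown}

\title[Closed subspaces in strong systems]{The projection theorem and closed subspaces in strong systems of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distances to closed linear subsets of separable Banach spaces in reverse mathematics. Avigad and Simic asked for the strength of the statements that such sets are located and that they are separably closed, which they placed between $\aca$ and $\pica$. We show that for Hilbert spaces both statements, as well as the projection theorem, are equivalent to arithmetical transfinite recursion ($\atr$). For Banach spaces both are equivalent to $\pica$, even when restricted to eigenspaces of bounded operators. We also determine where the change occurs. Relative to a suitable oracle, each infinite-dimensional space yields one of these two theories, and it yields $\atr$ exactly when it has finite codimension in its bidual.
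\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it. One states the theorem in second-order arithmetic and looks for a subsystem that is equivalent to it over the base theory $\rca$. The subsystems that concern us are, from weakest to strongest, {\em arithmetical comprehension} ($\aca$), {\em arithmetical transfinite recursion} ($\atr$), and {\em $\Pi^1_1$-comprehension} ($\pica$); see \S\ref{secSOA} and \cite{Simpson}.

In this setting a {\em closed} set is presented by listing open balls whose union is its complement. Such a list does not tell us how to find points of the set, or how far a given point is from it. A set is called {\em separably closed} if it is the closure of a sequence of points, and {\em located} if its distance function exists \cite{Brown,GS}. Brown \cite{Brown} showed that it takes $\pica$ to prove that closed subsets of complete separable metric spaces are separably closed. His reversal uses sets of paths through trees, which have no linear structure.

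The closed sets of functional analysis are often linear. Avigad and Simic \cite{AS}, in their development of Hilbert and Banach spaces in second-order arithmetic, showed that projecting onto a subspace {\em given by a generating sequence} is equivalent to $\aca$. They left open the strength of the following statements.
\begin{enumerate}
\item Every closed linear subset of a Hilbert space is located.
\item Every closed linear subset of a Hilbert space is separably closed (in their terminology, is a closed subspace).
\item The same two statements for Banach spaces.
\item The same two statements for the eigenspaces $\{x: Tx=\lambda x\}$ of a bounded operator $T$ on a Banach space.
\end{enumerate}
All of these imply $\aca$ and are provable in $\pica$. To our knowledge, no better bounds have been published.

Our goal is to settle these questions. Statements (1) and (2) turn out to have the strength of neither bound: they are equivalent to $\atr$, and so is the existence of orthogonal projections onto closed linear sets. The statements in (3) and (4) are equivalent to $\pica$.

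One might expect reflexivity to account for the difference, but the dividing line lies elsewhere. A Banach space $X$ is {\em quasi-reflexive} if $X^{**}/X$ is finite-dimensional \cite{CY}; James's space \cite{James51} is quasi-reflexive without being reflexive. For a fixed infinite-dimensional separable space $X$, and in $\omega$-models containing a suitable oracle, we obtain the following complete classification.
\begin{center}
\begin{tabular}{l|cc}
 & $X$ quasi-reflexive & $X$ not quasi-reflexive\\ \hline
closed linear subsets of $X$ are located & $\atr$ & $\pica$\\
eigenspaces in $X$ are located & $\aca$ & $\pica$
\end{tabular}
\end{center}

Let us sketch the method, which uses envelopes, as does the analysis of Ekeland's variational principle by Fern\'andez-Duque, Shafer and Yokoyama \cite{FSY}. They pass from a lower semi-continuous potential $f$ to its continuous {\em envelopes}
\[f_\alpha(x)=\inf_y\big(f(y)+\alpha\, d(x,y)\big).\]
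For continuous $f$ the envelopes exist in $\aca$, whereas for general $f$ their construction uses $\pica$. For their reversal, they use a potential that charges $2^{-i}$ to any point that fails to code a path through the $i$-th tree of a given sequence. A critical point must then find a path through every tree that has one.

Now, the distance to a closed set $C$ is the $1$-envelope of the potential that is $0$ on $C$ and $\infty$ elsewhere. If $p\geq 0$ is a continuous function with zero set $C$, this potential is the increasing limit of the continuous potentials $np$. It is therefore natural to consider
\[p^+=\sup_n\,(np)_1,\]
which is arithmetical in $p$ and is a lower bound for the distance to $C$. For this bound to be useful we need $p$ to be convex. We show in \S\ref{secPen} that $\atr$ provides a convex $p$ whenever $C$ is convex. In a reflexive space, $p^+$ is then the distance function. If $C$ is linear and the space is quasi-reflexive, finitely many applications of $p\mapsto p^+$ reach the distance function, because each unsuccessful application accounts for one dimension of $X^{**}/X$ (\S\ref{secEnv}).

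For the reversals (\S\ref{secRev}) we code trees, as does \cite{FSY}, but by linear sets. A tree with at most one path gives rise to a closed linear set in Hilbert space, which is either a line or $\{0\}$, and a nearest point in a sum of such sets must find all of the paths. Trees with many paths can be treated once $X^{**}/X$ is infinite-dimensional.

Some of the ingredients have classical counterparts. For seminorms, the operation $p\mapsto p^+$ is dual to Banach's weak-$*$ derived set of a subspace of $X^*$. The role of quasi-reflexivity for derived sets was discovered by Davis and Lindenstrauss \cite{DL}, Davis and Johnson \cite{DJ}, and Ostrovskii \cite{Ost}. The closest work in reverse mathematics is that of Humphreys and Simpson \cite{HS}, who proved that the existence of weak-$*$ closures of subspaces of $\ell_1=c_0^*$ is equivalent to $\pica$. Our reversal for the space $c_0$ is a predual counterpart of their theorem.

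The main theorems are collected in \S\ref{secConc}.

\section{Subsystems of second-order arithmetic}\label{secSOA}

We follow \cite{Simpson}. The theory $\rca$ has $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. It proves $\Pi^0_1$ induction and bounded $\Sigma^0_1$ comprehension, and it allows us to define a sequence of numbers by repeatedly searching for witnesses to a $\Sigma^0_1$ formula.

The theory $\aca$ adds comprehension for arithmetical formulas. It proves that Cauchy sequences converge and that bounded sequences of reals have suprema and infima, uniformly in parameters \cite[\S III.2]{Simpson}. It also proves arithmetical transfinite induction along well-orders. The theory $\atr$ allows an arithmetical operation to be iterated along any well-order, and $\pica$ has comprehension for $\Pi^1_1$ formulas.

A {\em tree} is a subset of $\Nb^{<\Nb}$ that contains the empty sequence $\emp$ and is closed under initial segments. The {\em children} of $\sigma$ are the sequences $\sigma\cat k$, and we write $\sigma\sqsubset\pi$ if $\sigma$ is an initial segment of the infinite sequence $\pi$. In $\aca$, the Kleene--Brouwer ordering of a tree without paths is a well-order \cite[Lemma V.1.3]{Simpson}. In this ordering children precede their parents, and $\emp$ is the greatest element.

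\begin{Theorem}[{\cite[Theorem V.5.2 and Lemma VI.1.1]{Simpson}}]\label{thmTrees}
The following hold over $\rca$.
\begin{enumerate}[label=(\roman*)]
\item $\atr$ is equivalent to the statement that $\{i: T_i\text{ has a path}\}$ exists for every sequence $(T_i)_{i\in\Nb}$ of trees with at most one path each.
\item $\pica$ is equivalent to the statement that this set exists for every sequence of trees.
\end{enumerate}
\end{Theorem}

It will be enough for us to enumerate these sets.

\begin{Lemma}[$\rca$]\label{lemEnum}
Suppose that for every sequence $(T_i)_{i\in\Nb}$ of trees with at most one path each, ``$T_i$ has a path'' is equivalent to a $\Sigma^0_1$ formula in $i$ with set parameters. Then $\atr$ holds. If this is so for every sequence of trees, then $\pica$ holds.
\end{Lemma}

\begin{proof}
Given a bounded formula $\theta$, let $T_i=\{0^n:(\forall s<n)\,\theta(i,s)\}$. This tree has at most one path, and it has one exactly when $\forall s\,\theta(i,s)$. Thus every $\Pi^0_1$ formula is equivalent to a $\Sigma^0_1$ formula, and $\Delta^0_1$ comprehension yields $\aca$. The sets in Theorem~\ref{thmTrees} now exist by $\Sigma^0_1$ comprehension.
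\end{proof}

\section{Banach spaces in second-order arithmetic}\label{secBanach}

All of our spaces are real and separable. As in \cite[\S II.10]{Simpson}, a {\em Banach space} $X=\widehat A$ is coded by a countable $\Qb$-vector space $A$ with a seminorm, and its points are rapidly converging sequences from $A$. It is a {\em Hilbert space} if the norm comes from an inner product. Bounded linear operators and functionals are coded by their values on $A$ together with a bound, and a sequence of functionals comes with a sequence of bounds. A $1$-Lipschitz function $X\to\Rb$ is likewise determined by its values on $A$.

For a countably infinite set $I$, the spaces $c_0(I)$, $\ell_1(I)$ and $\ell_2(I)$ are coded by the finitely supported rational vectors. We write $e_\iota$ for the unit vector at $\iota\in I$.

\begin{Definition}[$\rca$]\label{defClosed}
A {\em closed set} $C\subseteq X$ is coded by a sequence $(a_i,r_i)_{i\in\Nb}$ in $A\times\Qb_{\geq0}$, where $x\in C$ means that $\|x-a_i\|\geq r_i$ for all $i$. It is {\em convex} if it is closed under convex combinations of two points, and {\em linear} if it contains $0$ and is closed under addition and scalar multiplication. Suppose that $C$ is non-empty.
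\begin{enumerate}[label=(\roman*)]
\item A real $\delta$ is the {\em distance from $x$ to $C$} if $\delta\leq\|x-y\|$ for all $y\in C$, and for each $\varepsilon>0$ there is $y\in C$ with $\|x-y\|<\delta+\varepsilon$.
\item $C$ is {\em located} if there is a continuous function whose value at each $x$ is the distance from $x$ to $C$.
\item $C$ is {\em separably closed} if it contains a sequence of points that is dense in it.
\end{enumerate}
\end{Definition}

Any $\Pi^0_1$ condition on points that respects equality defines a closed set \cite[Lemma II.5.7]{Simpson}. In particular, the {\em eigenspaces} $\{x:Tx=\lambda x\}$ of a bounded operator $T\colon X\to X$ are closed linear sets. By $\Pi^0_1$ induction, a closed convex set contains every convex combination of a finite sequence of its points.

The next lemma is standard; compare \cite{AS,Brown,GS}.

\begin{Lemma}\label{lemBasic}
Let $C\subseteq X$ be non-empty and closed.
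\begin{enumerate}[label=(\roman*)]
\item\label{itLocSep} \textup{($\rca$)} If $C$ is located, then it is separably closed.
\item\label{itSigma} \textup{($\rca$)} If $C$ is separably closed and $(\varphi_i)_{i\in\Nb}$ is a sequence of bounded functionals, then $(\exists x\in C)(\varphi_i(x)\neq0)$ is equivalent to a $\Sigma^0_1$ formula in $i$.
\item\label{itPica} \textup{($\pica$)} $C$ is located.
\end{enumerate}
\end{Lemma}

\begin{proof}
\ref{itLocSep} Let $\delta$ be the distance function. If $b\in A$ and $\delta(b)<2^{-m}$, then we can search for $b'\in A$ with $\|b-b'\|<2^{-m}$ and $\delta(b')<2^{-m-1}$. Enumerate the pairs $(a,n)$ with $\delta(a)<2^{-n}$, and repeat this search starting from each of them. The result is a sequence of points $y_{a,n}$ with $\|a-y_{a,n}\|\leq2^{1-n}$ and $\delta(y_{a,n})=0$. These points belong to $C$ because $C$ is closed, and they are dense in $C$.

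\ref{itSigma} If $(y_n)_{n\in\Nb}$ is dense in $C$, use the formula $\exists n\,(\varphi_i(y_n)\neq0)$.

\ref{itPica} The set of $(a,r)\in A\times\Qb$ with $(\exists y\in C)(\|a-y\|<r)$ is $\Sigma^1_1$, so it exists. Taking infima gives the distance function on $A$, and this function is $1$-Lipschitz.
\end{proof}

\section{Quasi-reflexive spaces}\label{secQR}

The bidual of a separable space is not in general available in second-order arithmetic, so we express quasi-reflexivity in terms of sequences.

\begin{Definition}[$\rca$]\label{defQR}
A point $y$ is a {\em convex limit} of $(y_i)_{i\in\Nb}$ if for every $n$ and $\varepsilon>0$, some rational convex combination of the points $y_i$ with $i\geq n$ lies within $\varepsilon$ of $y$.

The space $X$ is {\em quasi-reflexive of order at most $N$} if for all bounded sequences $(v^0_i)_{i\in\Nb},\dots,(v^N_i)_{i\in\Nb}$ in $X$ there are reals $\lambda_0,\dots,\lambda_N$, not all zero, such that $\big(\sum_{k\leq N}\lambda_kv^k_i\big)_{i\in\Nb}$ has a convex limit. It is {\em quasi-reflexive} if this holds for some $N$, and {\em reflexive} if it holds for $N=0$.
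\end{Definition}

We will use convex limits through the following observation. If $p$ is a convex Lipschitz function, $\limsup_i p(y_i)\leq\rho$, and $y$ is a convex limit of $(y_i)_{i\in\Nb}$, then $p(y)\leq\rho$.

\begin{Lemma}[$\aca$]\label{lemHilbert}
Every Hilbert space is reflexive.
\end{Lemma}

\begin{proof}
Let $(y_i)_{i\in\Nb}$ be bounded. Let $K_n$ consist of the rational convex combinations of the $y_i$ with $i\geq n$, and let $d_n=\inf\{\|z\|^2:z\in K_n\}$. The sequence $(d_n)$ is non-decreasing and bounded; call its limit $d$. Choose $z_n\in K_n$ with $\|z_n\|^2<d+2^{-n}$. If $m\geq n$, then $(z_n+z_m)/2\in K_n$, so the parallelogram law gives
\[\|z_n-z_m\|^2\leq4(d-d_n)+4\cdot2^{-n}.\]
Hence $(z_n)$ converges, and its limit is a convex limit of $(y_i)$.
\end{proof}

For the reversals we need coordinates on $X$. Two kinds will be used.

\begin{Definition}[$\rca$]\label{defSystems}
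A {\em unit system} in $X$ consists of a bounded operator $J\colon X\to c_0(\Nb)$ and a bounded sequence $(u_n)_{n\in\Nb}$ in $X$ such that $Ju_n=e_n$ for all $n$.

A {\em summing system} in $X$ consists of a bounded operator $J\colon X\to c_0(\Nb\times\Nb)$, points $(u_{j,k})_{j,k\in\Nb}$, and positive integers $(c_j)_{j\in\Nb}$ such that
\[\|u_{j,k}\|\leq c_j\qquad\text{and}\qquad Ju_{j,k}=\sum_{l\leq k}e_{j,l}.\]
\end{Definition}

We let $n$ and $j$ range over other countably infinite sets when convenient. In $\rca$, the inclusion $\ell_2\to c_0$ gives a unit system in $\ell_2$. The identity gives a summing system in $c_0(\Nb\times\Nb)$, and the operator $e_{j,k}\mapsto\sum_{l\leq k}e_{j,l}$ gives one in $\ell_1(\Nb\times\Nb)$.

The next proposition belongs to ordinary mathematics, and we do not formalize it. It shows that Definition~\ref{defQR} agrees with the usual notion. Item~\ref{itInfinite} is a form of a theorem of Davis and Johnson \cite{DJ}, which we prove by the interlacing argument of James \cite{James64}.

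\begin{Proposition}\label{propClassical}
Let $X$ be an infinite-dimensional separable Banach space.
\begin{enumerate}[label=(\roman*)]
\item $X$ has a unit system.
\item If $\dim X^{**}/X\leq N$, then $X$ is quasi-reflexive of order at most $N$ in the sense of Definition~\ref{defQR}.
\item\label{itInfinite} If $X^{**}/X$ is infinite-dimensional, then $X$ has a summing system, and it is not quasi-reflexive in the sense of Definition~\ref{defQR}.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By the theorem of Ovsepian and Pe{\l}czy\'nski \cite{OP}, $X$ has a biorthogonal system $(u_n,f_n)_{n\in\Nb}$ such that both sequences are bounded and the span of the $u_n$ is dense. Then $f_n(x)\to0$ for every $x$, and we put $Jx=(f_n(x))_{n\in\Nb}$.

(ii) Let $\zeta_k\in X^{**}$ be the weak-$*$ limit of $(v^k_i)_{i\in\Nb}$ along a fixed non-principal ultrafilter. Some non-trivial combination $y=\sum_{k\leq N}\lambda_k\zeta_k$ lies in $X$. It is in the weak closure of every tail of $(\sum_k\lambda_kv^k_i)_{i\in\Nb}$, so it is a convex limit by Mazur's theorem.

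(iii) We use Helly's theorem: if $E$ is a Banach space, $\Psi\in E^{**}$ and $\|\Psi\|<\rho$, then for each finite $G\subseteq E^*$ some element of $E$ of norm less than $\rho$ agrees with $\Psi$ on $G$.

Take a biorthogonal sequence in $X^{**}/X$. After lifting and scaling, it gives $\zeta_j\in X^{**}$ and $\Phi_j\in X^{***}$ such that $\|\Phi_j\|<1$, $\Phi_j$ vanishes on $X$, and $\Phi_j(\zeta_{j'})=\delta_{jj'}$. List $\Nb\times\Nb$ in order type $\omega$ so that $(j,k)$ comes before $(j,k+1)$. At step $n$, with $(j,k)$ the $n$-th pair, do the following.
\begin{itemize}
\item If $k=0$, subtract an element of $X$ from $\zeta_j$ so that $\zeta_j$ vanishes on all functionals chosen so far, and declare $j$ {\em active}. This does not change any value $\Phi_{j'}(\zeta_j)$.
\item Choose $f_{j,k}\in X^*$ of norm less than $1$ that agrees with $\Phi_j$ on the first $n$ elements of $A$, on the points $u_{j',k'}$ chosen so far, and on $\zeta_{j'}$ for each active $j'$.
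\item Choose $u_{j,k}\in X$ of norm less than $\|\zeta_j\|+1$ that agrees with $\zeta_j$ on all functionals chosen so far, including $f_{j,k}$.
\end{itemize}
With the modified $\zeta_j$, we have $\zeta_j(f_{j',k'})=\delta_{jj'}$ for all $j,j',k'$. Thus $f_{j',k'}(u_{j,k})$ is $\delta_{jj'}$ if $(j',k')$ is listed no later than $(j,k)$, and it is $0$ otherwise. The functionals are uniformly bounded, and all but finitely many of them vanish at any given $a\in A$. So $Jx=(f_{j,k}(x))_{j,k}$ defines a bounded operator into $c_0(\Nb\times\Nb)$, and we have a summing system.

Finally, if $y$ is a convex limit of $(\sum_{j\leq N}\lambda_ju_{j,i})_{i\in\Nb}$, then $(Jy)(j,l)=\lambda_j$ for all $j\leq N$ and all $l$. Since $Jy\in c_0$, every $\lambda_j$ is zero.
\end{proof}

\section{Convex penalties}\label{secPen}

By Urysohn's lemma, $\rca$ proves that every closed set is the zero set of a continuous function. This is used in \cite{FSY} to replace a constraint by a penalty term. We need a penalty that retains the convexity of the set.

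\begin{Definition}[$\rca$]
A {\em penalty} for a closed set $C\subseteq X$ is a convex, $1$-Lipschitz function $p\colon X\to\Rb_{\geq0}$ such that $p(x)=0$ if and only if $x\in C$.
\end{Definition}

Given a closed convex set $C$, the pairs $(b,\rho)$ such that $b$ is within $\rho$ of $C$ form a $\Sigma^1_1$ set, which $\atr$ cannot be expected to provide. We will enlarge it to a set that does exist, while making sure that convex combinations still avoid the balls that code $C$. The following version of Novikov's separation theorem is suited to this task. In descriptive set theory it is a case of the first reflection theorem \cite[\S35.C]{Kechris}, and our use of it is in the spirit of Preiss's convex separation theorem \cite{Preiss}.

\begin{Lemma}[$\atr$]\label{lemSep}
Let $(T_b)_{b\in\Nb}$ be a sequence of trees, and let $\mathcal F$ be a set of non-empty finite subsets of $\Nb$. Suppose that for no $F\in\mathcal F$ is there a sequence $(\pi_b)_{b\in F}$ such that each $\pi_b$ is a path through $T_b$. Then there is a set $S$ such that
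\begin{enumerate}[label=(\roman*)]
\item $b\in S$ whenever $T_b$ has a path, and
\item no $F\in\mathcal F$ is a subset of $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Form a tree $U$ as follows. The children of its root are the sequences $\langle F\rangle$ for $F\in\mathcal F$. Above $\langle F\rangle$ we place the product of the trees $T_b$ for $b\in F$, whose nodes are the tuples $(\sigma_b)_{b\in F}$ of nodes $\sigma_b\in T_b$ of equal length. The node $\langle F\rangle$ itself corresponds to the tuple of roots. By assumption $U$ has no path, so its Kleene--Brouwer ordering $\prec$ is a well-order.

By arithmetical transfinite recursion on $w\in U$, define sets $D_w(T)$, simultaneously for $T=U$ and for all $T=T_b$, by
\[\sigma\in D_w(T)\iff\sigma\in T\text{ and for each }v\prec w\text{ some child of }\sigma\text{ is in }D_v(T).\]
We prove three claims, each by arithmetical transfinite induction on $w$.

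First, if $\pi$ is a path through $T_b$, then $\pi\rest n\in D_w(T_b)$ for all $n$. This is immediate from the definition.

Second, let $F\in\mathcal F$, and let $\sigma_b\in D_w(T_b)$, for $b\in F$, have equal length. Then the corresponding node of $U$ is in $D_w(U)$. Indeed, given $v\prec w$, choose for each $b\in F$ a child of $\sigma_b$ in $D_v(T_b)$. These form a child of the node, which is in $D_v(U)$ by the induction hypothesis.

Third, $w\notin D_v(U)$ whenever $v\succ w$. Otherwise some child $w'$ of $w$ would be in $D_w(U)$. As $w'\prec w$, this contradicts the induction hypothesis for $w'$.

Let $t$ be the root of $U$, and put $S=\{b:\emp\in D_t(T_b)\}$. The first claim gives (i). If $F\in\mathcal F$ and $F\subseteq S$, then $\langle F\rangle\in D_t(U)$ by the second claim. This contradicts the third, because $\langle F\rangle\prec t$.
\end{proof}

\begin{Proposition}[$\atr$]\label{propPenalty}
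Every non-empty closed convex subset $C$ of a Banach space has a penalty. If $C$ is linear, then it has a penalty that is a seminorm.
\end{Proposition}

\begin{proof}
Let $(a_i,r_i)_{i\in\Nb}$ code $C$. For $(b,\rho)\in A\times\Qb_{>0}$, let $T_{b,\rho}$ be the tree of finite sequences $(y_0,\dots,y_{n-1})$ from $A$ that satisfy
\[\|y_k-y_{k+1}\|\leq2^{-k-1},\qquad\|b-y_k\|\leq\rho+2^{-k},\qquad\forall i\,\big(\|y_k-a_i\|\geq r_i-2^{-k}\big)\]
wherever these are defined. A path through $T_{b,\rho}$ converges to a point $y\in C$ with $\|b-y\|\leq\rho$. Conversely, given such a point $y$, we obtain a path by choosing $y_k$ within $2^{-k-2}$ of $y$.

For a finite sequence $s=(b_k,\rho_k,t_k)_{k<n}$, where the $t_k$ are positive rationals with sum $1$, put
\[h_s(x)=\Big\|x-\sum_{k<n}t_kb_k\Big\|+\sum_{k<n}t_k\rho_k\qquad\text{and}\qquad F_s=\{(b_k,\rho_k):k<n\}.\]
Let $\mathcal F$ consist of the sets $F_s$ such that $h_s(a_i)<r_i$ for some $i$. Suppose that for such an $s$ we had a sequence of paths through the trees $T_{b_k,\rho_k}$, with limits $y^k\in C$. Then $y=\sum_kt_ky^k$ would be a point of $C$ with $\|a_i-y\|\leq h_s(a_i)<r_i$, which is impossible. So Lemma~\ref{lemSep} applies and yields a set $S\subseteq A\times\Qb_{>0}$. It is non-empty because $C$ is. Define
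\[p(x)=\inf\{h_s(x):F_s\subseteq S\}.\]

The function $p$ exists by arithmetical comprehension, and it is $1$-Lipschitz because each $h_s$ is. Let $t\in(0,1)$ be rational. If $s''$ is obtained by concatenating $s$ and $s'$, with their weights multiplied by $t$ and $1-t$ respectively, then
\[h_{s''}(tx+(1-t)x')\leq th_s(x)+(1-t)h_{s'}(x').\]
Hence $p$ is convex.

If $y\in C$ and $\rho\in\Qb_{>0}$, choose $b\in A$ within $\rho$ of $y$. Then $(b,\rho)\in S$, so $p(y)\leq2\rho$. Thus $p$ vanishes on $C$. On the other hand, $p(a_i)\geq r_i$ for all $i$, since no member of $\mathcal F$ is a subset of $S$. If $x\notin C$, then $\|x-a_i\|<r_i$ for some $i$, and $p(x)\geq r_i-\|x-a_i\|>0$. So $p$ is a penalty for $C$.

Now suppose that $C$ is linear. As $p$ is convex and $p(0)=0$, the quotient $p(tx)/t$ is non-decreasing in $t>0$ and bounded by $\|x\|$. Its limit $p_\infty(x)$ as $t\to\infty$ is convex, positively homogeneous and $1$-Lipschitz. It is at least $p(x)$, and it vanishes on $C$. Therefore $\max\{p_\infty(x),p_\infty(-x)\}$ is a seminorm and a penalty for $C$.
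\end{proof}

\section{Iterated envelopes}\label{secEnv}

We now improve a penalty until it becomes the distance function.

\begin{Definition}\label{defPlus}
If $p$ is a penalty for a non-empty closed set, let
\[p^+(x)=\sup_{n\geq1}\ \inf_{a\in A}\big(\|x-a\|+n\,p(a)\big).\]
\end{Definition}

\begin{Lemma}[$\aca$]\label{lemPlus}
Let $p$ be a penalty for a non-empty closed set $C$. Then $p^+$ exists and is a penalty for $C$, and it is a seminorm if $p$ is. Moreover:
\begin{enumerate}[label=(\roman*)]
\item\label{itBetween} $p(x)\leq p^+(x)\leq\|x-y\|$ for all $x\in X$ and $y\in C$.
\item\label{itApprox} If $p^+(x)<\rho$ and $\varepsilon>0$, then there is $a\in A$ with $\|x-a\|<\rho$ and $p(a)<\varepsilon$.
\item\label{itStop} If $p^+\leq Kp$ for some positive integer $K$, then $p^+$ is the distance function of $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each $n$, the infimum in Definition~\ref{defPlus} is a convex, $1$-Lipschitz function of $x$, and it is a seminorm if $p$ is. It is at least $p(x)$ because $p(x)\leq\|x-a\|+p(a)$. Letting $a$ tend to $y\in C$ shows that it is at most $\|x-y\|$. All of these properties pass to the supremum, whose values on $A$ are arithmetical in $p$, uniformly. This proves \ref{itBetween}, and hence that $p^+$ has zero set $C$.

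\ref{itApprox} Take $n>\rho/\varepsilon$, and then take $a$ with $\|x-a\|+np(a)<\rho$.

\ref{itStop} Let $p^+(x)<\rho$ and $\varepsilon>0$. By \ref{itApprox}, there is $b_0\in A$ with $\|x-b_0\|<\rho$ and $Kp(b_0)<\varepsilon/2$. Given $b_i$ with $Kp(b_i)<\varepsilon2^{-i-1}$, we have $p^+(b_i)<\varepsilon2^{-i-1}$. So by \ref{itApprox} we can search for $b_{i+1}\in A$ with
\[\|b_i-b_{i+1}\|<\varepsilon2^{-i-1}\qquad\text{and}\qquad Kp(b_{i+1})<\varepsilon2^{-i-2}.\]
The sequence $(b_i)$ converges to a point $y$ with $p(y)=0$ and $\|x-y\|<\rho+\varepsilon$. Together with \ref{itBetween}, this shows that $p^+(x)$ is the distance from $x$ to $C$.
\end{proof}

In a reflexive space a single step suffices.

\begin{Proposition}[$\aca$]\label{propReflexive}
Let $X$ be reflexive, and let $p$ be a penalty for a non-empty closed set $C\subseteq X$. Then $p^+$ is the distance function of $C$, and every point of $X$ has a nearest point in $C$.
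\end{Proposition}

\begin{proof}
Given $x$, use Lemma~\ref{lemPlus}\ref{itApprox} to choose $b_i\in A$ with $\|x-b_i\|<p^+(x)+2^{-i}$ and $p(b_i)<2^{-i}$. The sequence $(b_i)$ is bounded, so it has a convex limit $y$. Then $p(y)=0$ and $\|x-y\|\leq p^+(x)$. The result follows from Lemma~\ref{lemPlus}\ref{itBetween}.
\end{proof}

For seminorms, the order of quasi-reflexivity bounds the number of steps.

\begin{Proposition}[$\aca$]\label{propSteps}
Let $X$ be quasi-reflexive of order at most $N$, and let $p$ be a seminorm on $X$ with $p\leq\|\cdot\|$. Suppose that $(q_k)_{k\leq N+1}$ is a sequence with $q_0=p^+$ and $q_{k+1}=q_k^+$. Then $q_{k+1}\leq Kq_k$ for some $k\leq N$ and some positive integer $K$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lemPlus} and induction, the $q_k$ are seminorms with the same kernel as $p$, and $q_0\leq\dots\leq q_{N+1}\leq\|\cdot\|$. Suppose that the conclusion fails. Then for each $k\leq N$ and rational $\varepsilon>0$ there is $a\in A$ with $q_{k+1}(a)>q_k(a)/\varepsilon$. After scaling by a rational, $q_{k+1}(a)>1$ and $q_k(a)<\varepsilon$.

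Use this to choose $x_k\in A$ and integers $L_k\geq\|x_k\|$ for $k=0,\dots,N$ in turn, so that
\[q_{k+1}(x_k)>1\quad\text{and}\quad q_k(x_k)<\varepsilon_k,\qquad\text{where}\quad P_k=\prod_{j<k}(1+L_j)\quad\text{and}\quad\varepsilon_k=\frac{2^{-k-3}}{P_k}.\]
Since $p^+(x_k)\leq q_k(x_k)<\varepsilon_k$, Lemma~\ref{lemPlus}\ref{itApprox} provides points $v^k_i$ with
\[\|v^k_i\|<\varepsilon_k\qquad\text{and}\qquad p(x_k-v^k_i)<2^{-i}\qquad(k\leq N,\ i\in\Nb).\]
By quasi-reflexivity, there are $\lambda_0,\dots,\lambda_N$, not all zero, and a convex limit $y$ of $(\sum_k\lambda_kv^k_i)_{i\in\Nb}$. Put
\[x=\sum_{k\leq N}\lambda_kx_k\qquad\text{and}\qquad D=\sum_{k\leq N}|\lambda_k|\varepsilon_k>0.\]
Then $\|y\|\leq D$ and $p(x-y)=0$. It follows that $q_m(x)=q_m(y)\leq D$ for every $m\leq N+1$.

Fix $m\leq N$. For $k<m$ we have $q_{m+1}(x_k)\leq L_k$, and for $k>m$ we have $q_{m+1}(x_k)\leq q_k(x_k)<\varepsilon_k$. Therefore
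\[|\lambda_m|\leq q_{m+1}(\lambda_mx_m)\leq q_{m+1}(x)+\sum_{k<m}|\lambda_k|L_k+\sum_{k>m}|\lambda_k|\varepsilon_k\leq2D+\sum_{k<m}|\lambda_k|L_k.\]
As $P_m=1+\sum_{k<m}P_kL_k$, induction on $m$ gives $|\lambda_m|\leq2DP_m$. But then
\[D=\sum_{m\leq N}|\lambda_m|\varepsilon_m\leq2D\sum_{m\leq N}2^{-m-3}\leq D/2,\]
which contradicts $D>0$.
\end{proof}

\begin{Theorem}[$\atr$]\label{thmUpper}\
\begin{enumerate}[label=(\roman*)]
\item Every non-empty closed convex subset of a reflexive space is located and contains a nearest point to each point of the space.
\item Every closed linear subset of a quasi-reflexive space is located.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Combine Propositions~\ref{propPenalty} and~\ref{propReflexive}.

(ii) By Proposition~\ref{propPenalty}, the set has a penalty $p$ that is a seminorm. The operation $q\mapsto q^+$ is arithmetical, so $\atr$ provides the sequence $(q_k)_{k\leq N+1}$ of Proposition~\ref{propSteps}. Hence $q_k^+\leq Kq_k$ for some $k$ and $K$, and Lemma~\ref{lemPlus}\ref{itStop} applies to the penalty $q_k$.
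\end{proof}

\section{Reversals}\label{secRev}

We begin with the reversal to $\atr$. The closed set that we construct is defined by non-linear equations, and it is linear only because each tree has at most one path.

Let $(T_i)_{i\in\Nb}$ be a sequence of trees with at most one path each, and let $I=\Nb\times\Nb^{<\Nb}$. For $\xi\in c_0(I)$, let $\xi_i$ denote the vector that agrees with $\xi$ on $\{i\}\times\Nb^{<\Nb}$ and is zero elsewhere. For $\pi\in\Nb^\Nb$, put
\[v_{i,\pi}=\sum_{n\in\Nb}2^{-n}e_{i,\pi\rest n}.\]

\begin{Lemma}[$\rca$]\label{lemLines}
There is a closed linear set $E\subseteq c_0(I)$ such that $\xi\in E$ if and only if, for every $i$, either $\xi_i=0$ or $\xi_i$ is a multiple of $v_{i,\pi}$ for a path $\pi$ through $T_i$.
\end{Lemma}

\begin{proof}
Define $E$ by the following conditions, for all $i$, all $\sigma$, and all $k\neq l$:
\begin{enumerate}[label=(\alph*)]
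\item $\xi(i,\sigma)=0$ if $\sigma\notin T_i$;
\item $\xi(i,\sigma\cat k)\cdot\xi(i,\sigma\cat l)=0$;
\item $\xi(i,\sigma\cat k)\cdot\big(2\xi(i,\sigma\cat k)-\xi(i,\sigma)\big)=0$;
\item $2\sup_m|\xi(i,\sigma\cat m)|\geq|\xi(i,\sigma)|$.
\end{enumerate}
The supremum in (d) is the norm of the restriction of $\xi$ to a fixed set of coordinates, so it is a $1$-Lipschitz function of $\xi$. Hence the conditions are $\Pi^0_1$, and $E$ is closed. Every $\xi$ of the stated form satisfies them.

Conversely, let $\xi\in E$. If $\xi(i,\sigma)=0$, then $\xi$ vanishes at all children of $(i,\sigma)$ by (c). If $\xi(i,\sigma)\neq0$, then by (b)--(d) it is non-zero at exactly one child, where its value is $\xi(i,\sigma)/2$. So if $\xi(i,\emp)=0$, then $\xi_i=0$ by $\Pi^0_1$ induction. If $\xi(i,\emp)\neq0$, then repeated search for the non-zero child produces $\pi\in\Nb^\Nb$, which is a path through $T_i$ by (a). In this case $\xi_i=\xi(i,\emp)v_{i,\pi}$, again by $\Pi^0_1$ induction.

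Since $T_i$ has at most one path, any two of the vectors $\xi_i$ with $\xi\in E$ are multiples of a common vector. Thus $E$ is linear.
\end{proof}

\begin{Proposition}[$\rca$]\label{propATR}
If $X$ has a unit system and every closed linear subset of $X$ is separably closed, then $\atr$ holds.
\end{Proposition}

\begin{proof}
Let $(T_i)_{i\in\Nb}$ and $E$ be as above, and index the unit system by $I$. The set $M=\{x:Jx\in E\}$ is closed and linear. Let $\varphi_i(x)=(Jx)(i,\emp)$. If $\varphi_i(x)\neq0$ for some $x\in M$, then $T_i$ has a path. If $\pi$ is a path through $T_i$, then $x=\sum_n2^{-n}u_{i,\pi\rest n}$ satisfies $Jx=v_{i,\pi}$, so $x\in M$ and $\varphi_i(x)=1$. Now apply Lemma~\ref{lemBasic}\ref{itSigma} and Lemma~\ref{lemEnum}.
\end{proof}

In Hilbert space, the distance from a single point is already enough. The argument is a quadratic version of the reversal in \cite{FSY}: a point that misses the path through $T_i$ can be improved by a fixed amount.

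\begin{Proposition}[$\rca$]\label{propPoint}
If the distance from $x$ to $M$ exists for every $x\in\ell_2$ and every closed linear $M\subseteq\ell_2$, then $\atr$ holds.
\end{Proposition}

\begin{proof}
Let $(T_i)_{i\in\Nb}$ and $E$ be as above. Let $M$ be the preimage of $E$ under the inclusion $\ell_2(I)\to c_0(I)$, and let $x=\sum_i2^{-i}e_{i,\emp}$. For $y\in M$ we have
\[\|x\|^2-\|x-y\|^2=\sum_ig_i(y),\qquad\text{where}\quad g_i(y)=\|x_i\|^2-\|x_i-y_i\|^2.\]
If $y_i=0$, then $g_i(y)=0$. If $y_i=\lambda v_{i,\pi}$, then $\|v_{i,\pi}\|^2=\frac43$ gives
\[g_i(y)=2^{1-i}\lambda-\tfrac43\lambda^2\leq\tfrac34\,4^{-i},\]
with equality for $\lambda=\frac34\,2^{-i}$.

Let $\delta$ be the distance from $x$ to $M$, and put $\gamma=\frac43(\|x\|^2-\delta^2)$. Fix $n$, and choose $y\in M$ with $\|x-y\|^2<\delta^2+\frac18\,4^{-n}$. The set $P=\{i\leq n:y(i,\emp)\neq0\}$ exists by bounded $\Sigma^0_1$ comprehension, and from $y$ we obtain a sequence $(\pi_i)_{i\in P}$ of paths through the corresponding trees.

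If $i\leq n$, $i\notin P$, and $T_i$ had a path $\pi$, then adding $\frac34\,2^{-i}v_{i,\pi}$ to $y$ would produce a point of $M$ at distance less than $\delta$ from $x$. So $P$ consists of exactly those $i\leq n$ for which $T_i$ has a path.

Let $s=\sum_{i\in P}4^{-i}$. The point $\sum_{i\in P}\frac34\,2^{-i}v_{i,\pi_i}$ of $M$ shows that $\gamma\geq s$. The choice of $y$ shows that
\[\gamma<\tfrac43\Big(\sum_ig_i(y)+\tfrac18\,4^{-n}\Big)\leq s+\sum_{i>n}4^{-i}+\tfrac16\,4^{-n}=s+\tfrac12\,4^{-n}.\]
Thus there is a unique integer $m_n$ with $m_n-\frac14<4^n\gamma<m_n+\frac34$, namely $m_n=4^ns$, and it is odd exactly when $T_n$ has a path. The function $n\mapsto m_n$ can be defined from $\gamma$ by search. So $\{n:T_n\text{ has a path}\}$ exists, and Theorem~\ref{thmTrees} gives $\atr$.
\end{proof}

Next we turn to sets defined by linear equations. In the spaces we consider, these are eigenspaces.

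\begin{Lemma}[$\rca$]\label{lemKernel}
Suppose that $X$ has a unit system or a summing system. For every sequence $(\psi_n)_{n\in\Nb}$ of bounded functionals on $X$, there is a bounded operator $R\colon X\to X$ with $\ker R=\bigcap_n\ker\psi_n$.
\end{Lemma}

\begin{proof}
There is a sequence $(z_n)_{n\in\Nb}$ in $X$ such that the $Jz_n$ are distinct unit vectors. For a unit system this is part of the definition. For a summing system, take $z_n=u_{n,0}$. Choose positive integers $K_n$ such that $|\psi_n(x)|\,\|z_n\|\leq K_n\|x\|$ for all $x$, and let
\[Rx=\sum_n2^{-n}K_n^{-1}\psi_n(x)z_n.\]
If $Rx=0$, then the coordinates of $JRx$ show that $\psi_n(x)=0$ for all $n$. The converse is clear.
\end{proof}

\begin{Proposition}[$\rca$]\label{propEigen}
Suppose that the kernel of every bounded operator $X\to X$ is separably closed.
\begin{enumerate}[label=(\roman*)]
\item If $X$ has a unit system, then $\aca$ holds.
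\item If $X$ has a summing system, then $\pica$ holds.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Given $h\colon\Nb\to\Nb$, let $M=\{x:\forall n\ (Jx)(h(n))=0\}$. By Lemma~\ref{lemKernel}, $M$ is separably closed. The functional $x\mapsto(Jx)(i)$ is non-zero somewhere on $M$ exactly when $i$ is not in the range of $h$. By Lemma~\ref{lemBasic}\ref{itSigma} the range of $h$ is $\Delta^0_1$, so it exists. This gives $\aca$ \cite[Lemma III.1.3]{Simpson}.

(ii) Let $(T_i)_{i\in\Nb}$ be any sequence of trees. Let the first index of the summing system range over the pairs $(i,\sigma)\in I$, and put
\[w_{i,\sigma}=2^{-|\sigma|}/c_{i,\sigma}\qquad\text{and}\qquad f_{i,\sigma,k}(x)=(Jx)((i,\sigma),k)/w_{i,\sigma}.\]
Let $M$ be the set of $x\in X$ such that, for all $i$, $\sigma$ and $k$,
\begin{equation}\label{eqFlow}
f_{i,\sigma,k}(x)-f_{i,\sigma,k+1}(x)=
\begin{cases}
f_{i,\sigma\cat k,0}(x)&\text{if }\sigma\cat k\in T_i,\\
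0&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma~\ref{lemKernel}, $M$ is separably closed. We claim that $T_i$ has a path if and only if $f_{i,\emp,0}(x)\neq0$ for some $x\in M$.

Suppose that $x\in M$ and $f_{i,\sigma,0}(x)\neq0$. Since $Jx\in c_0$, the sequence $(f_{i,\sigma,k}(x))_{k\in\Nb}$ tends to $0$, so two of its consecutive terms differ. By \eqref{eqFlow}, there is $k$ with $\sigma\cat k\in T_i$ and $f_{i,\sigma\cat k,0}(x)\neq0$. Starting from $\sigma=\emp$, repeated search therefore produces a path through $T_i$.

Conversely, let $\pi$ be a path through $T_i$, and put
\[x=\sum_nw_{i,\pi\rest n}\,u_{(i,\pi\rest n),\pi(n)}.\]
The $n$-th term has norm at most $2^{-n}$, so the series converges. We have $f_{i',\sigma,k}(x)=1$ if $i'=i$, $\sigma\sqsubset\pi$ and $k\leq\pi(|\sigma|)$, and $f_{i',\sigma,k}(x)=0$ in all other cases. Hence both sides of the equation \eqref{eqFlow} for $(i',\sigma,k)$ equal $1$ if $i'=i$ and $\sigma\cat k\sqsubset\pi$, and both equal $0$ otherwise. So $x\in M$ and $f_{i,\emp,0}(x)=1$.

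This proves the claim. Lemma~\ref{lemBasic}\ref{itSigma} and Lemma~\ref{lemEnum} now give $\pica$.
\end{proof}

\section{Conclusion}\label{secConc}

We now assemble the upper bounds and the reversals. The first theorem answers the questions of Avigad and Simic for Hilbert spaces.

\begin{Theorem}\label{thmHilbert}
Over $\rca$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{hA} $\atr$;
\item\label{hB} every non-empty closed convex subset of a Hilbert space is located and contains a nearest point to each point of the space;
\item\label{hC} every closed linear subset of a Hilbert space is located;
\item\label{hD} every closed linear subset of a Hilbert space is separably closed;
\item\label{hE} every closed linear subset of a Hilbert space is the range of an orthogonal projection;
\item\label{hF} the distance from any point of a Hilbert space to any closed linear subset exists.
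\end{enumerate}
In each of \ref{hB}--\ref{hF} we may restrict to the space $\ell_2$. Over $\aca$, these statements are also equivalent to the statement that every closed linear subset of a quasi-reflexive space is located.
\end{Theorem}

\begin{proof}
Lemma~\ref{lemHilbert} and Theorem~\ref{thmUpper} show that \ref{hA} implies \ref{hB}. Clearly \ref{hB} implies \ref{hC}, which implies \ref{hD} by Lemma~\ref{lemBasic}.

To see that \ref{hC} implies \ref{hE}, let $M$ be closed and linear, with distance function $\delta$ and a dense sequence. For $a\in A$ and $k\in\Nb$, search the dense sequence for $y_{a,k}$ with $\|a-y_{a,k}\|^2<\delta(a)^2+4^{-k-1}$. The parallelogram law gives $\|y_{a,k}-y_{a,l}\|\leq2^{-k}$ for $l\geq k$, so we obtain a sequence $(Pa)_{a\in A}$ of nearest points. As usual, $a-Pa$ is orthogonal to $M$. Hence $P$ is linear, has norm at most $1$, and codes the orthogonal projection onto $M$. Next, \ref{hE} implies \ref{hF}, since the distance is $\|x-Px\|$.

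For $\ell_2$, statements \ref{hD} and \ref{hF} imply \ref{hA} by Propositions~\ref{propATR} and~\ref{propPoint}. The last assertion follows from Theorem~\ref{thmUpper} and Lemma~\ref{lemHilbert}.
\end{proof}

The second theorem answers their questions for Banach spaces.

\begin{Theorem}\label{thmBanach}
Over $\rca$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\pica$;
\item every closed linear subset of a Banach space is located;
\item every closed linear subset of a Banach space is separably closed;
\item every eigenspace of a bounded operator on a Banach space is located;
\item every eigenspace of a bounded operator on a Banach space is separably closed.
\end{enumerate}
In each of \textup{(b)--(e)} we may restrict to $c_0$, or to $\ell_1$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lemBasic}, (a) implies the other statements, and each of them implies (e). Both $c_0$ and $\ell_1$ have summing systems, so (e) for either space implies (a) by Proposition~\ref{propEigen}.
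\end{proof}

Finally, we classify individual spaces. The following theorem is a statement of ordinary mathematics about $\omega$-models. The set $Z$ serves only to supply the space with its coordinates.

\begin{Theorem}\label{thmDichotomy}
Let $X$ be an infinite-dimensional separable Banach space with a fixed code. There is a set $Z$ computing this code such that the following hold for every $\omega$-model $\mathcal M$ of $\rca$ that contains $Z$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $X^{**}/X$ is finite-dimensional. Then $\mathcal M$ satisfies ``every closed linear subset of $X$ is located'' if and only if $\mathcal M\models\atr$. It satisfies ``every eigenspace of a bounded operator on $X$ is located'' if and only if $\mathcal M\models\aca$.
\item Suppose that $X^{**}/X$ is infinite-dimensional. Then each of these two statements holds in $\mathcal M$ if and only if $\mathcal M\models\pica$.
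\end{enumerate}
The same is true with ``separably closed'' in place of ``located.''
\end{Theorem}

\begin{proof}
Using Proposition~\ref{propClassical}, let $Z$ code $X$ together with a unit system in case (i) and a summing system in case (ii). Being such a system is an arithmetical property, so it holds in $\mathcal M$. The forward implications now follow from Lemma~\ref{lemBasic}\ref{itLocSep} and Propositions~\ref{propATR} and~\ref{propEigen}. By Lemma~\ref{lemBasic}\ref{itLocSep}, it suffices to prove the converses for ``located.'' In case (ii) they follow from Lemma~\ref{lemBasic}\ref{itPica}.

In case (i), let $N=\dim X^{**}/X$. Suppose first that $\mathcal M\models\aca$ and that $p\in\mathcal M$ is a seminorm on $X$ with $p\leq\|\cdot\|$. The seminorms $q_0,\dots,q_{N+1}$ of Proposition~\ref{propSteps} are arithmetical in $p$ and the code of $X$, so they belong to $\mathcal M$. Applying Propositions~\ref{propClassical} and~\ref{propSteps} outside of $\mathcal M$, we find $k$ and $K$ with $q_{k+1}\leq Kq_k$. This inequality need only be checked on $A$, so it is arithmetical and holds in $\mathcal M$. By Lemma~\ref{lemPlus}\ref{itStop} applied inside $\mathcal M$, the kernel of $p$ is located in $\mathcal M$.

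Every eigenspace is such a kernel, with $p(x)=\|Tx-\lambda x\|/L$ for a sufficiently large integer $L$. If $\mathcal M\models\atr$, then by Proposition~\ref{propPenalty} so is every set that $\mathcal M$ regards as closed and linear.
\end{proof}

Thus, for these questions, James's space behaves like Hilbert space. The $\ell_2$-sum of infinitely many copies of James's space behaves like $\ell_1$, even though its bidual is separable.

\begin{thebibliography}{99}

\bibitem{AS} J.~Avigad and K.~Simic, \emph{Fundamental notions of analysis in subsystems of second-order arithmetic}, Ann. Pure Appl. Logic \textbf{139} (2006), 138--184.

\bibitem{Brown} D.~K. Brown, \emph{Notions of closed subsets of a complete separable metric space in weak subsystems of second order arithmetic}, Logic and computation (Pittsburgh, PA, 1987), Contemp. Math., vol.~106, Amer. Math. Soc., 1990, pp.~39--50.

\bibitem{CY} P.~Civin and B.~Yood, \emph{Quasi-reflexive spaces}, Proc. Amer. Math. Soc. \textbf{8} (1957), 906--911.

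\bibitem{DJ} W.~J. Davis and W.~B. Johnson, \emph{Basic sequences and norming subspaces in non-quasi-reflexive Banach spaces}, Israel J. Math. \textbf{14} (1973), 353--367.

\bibitem{DL} W.~J. Davis and J.~Lindenstrauss, \emph{On total nonnorming subspaces}, Proc. Amer. Math. Soc. \textbf{31} (1972), 109--111.

\bibitem{FSY} D.~Fern\'andez-Duque, P.~Shafer, and K.~Yokoyama, \emph{Ekeland's variational principle in weak and strong systems of arithmetic}, Selecta Math. (N.S.) \textbf{26} (2020), article no.~68.

\bibitem{GS} M.~Giusto and S.~G. Simpson, \emph{Located sets and reverse mathematics}, J. Symbolic Logic \textbf{65} (2000), 1451--1480.

\bibitem{HS} A.~J. Humphreys and S.~G. Simpson, \emph{Separable Banach space theory needs strong set existence axioms}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4231--4255.

\bibitem{James51} R.~C. James, \emph{A non-reflexive Banach space isometric with its second conjugate space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951), 174--177.

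\bibitem{James64} R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{Ost} M.~I. Ostrovskii, \emph{$w^*$-derived sets of transfinite order of subspaces of dual Banach spaces}, Dokl. Akad. Nauk Ukrain. SSR Ser. A (1987), no.~10, 9--12.

\bibitem{OP} R.~I. Ovsepian and A.~Pe{\l}czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975), 149--159.

\bibitem{Preiss} D.~Preiss, \emph{The convex generation of convex Borel sets in Banach spaces}, Mathematika \textbf{20} (1973), 1--3.

\bibitem{Simpson} S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Perspectives in Logic, Cambridge University Press, 2009.

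\end{thebibliography}

\end{document}
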